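\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\cond}{\mathfrak{c}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pdeg}{\operatorname{pdeg}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\perf}{{\text{\rm perf}}}

\begin{document}

\title[Genus-one curves via moving conductors]
{Regular genus-one curves via moving conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

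\begin{abstract}
We give a short proof of Schr\"oer's classification of the genus-one curves
that are regular but not geometrically regular. The conductor of a height-one
base-change is computed by a Jacobian determinant, and then moved in a pencil.
This yields a sharper statement: two types of standard models suffice.
We also prove the accompanying existence theorem, with the optimal bound on
the $p$-degree, by an induction with $\alpha_p$-coverings.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over an imperfect field $F$ of characteristic $p>0$, a regular curve $Y$ with
$h^0(\O_Y)=h^1(\O_Y)=1$ need not be smooth. The geometrically reduced examples
are the quasi-elliptic curves, familiar from the classification of surfaces
\cite{BM}. Fibrations over bases of higher dimension also produce examples that
are geometrically non-reduced.

Schr\"oer \cite{S22} described all these curves in terms of \emph{standard
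models} $C^{(i)}_{r,F,\Lambda}$. Such a model is obtained by pinching the
projective line over the ring $F[W_1,\ldots,W_r]/(W_1^p,\ldots,W_r^p)$ along a
divisor of degree two. The symbol $i$ records the shape of the pinching, and
Section \ref{Statements} recalls the definition. The purpose of this paper is to
give a short proof of his classification, in the following form:

\begin{maintheorem}
(see Thm.\ \ref{classification})
Suppose the genus-one curve $Y$ is regular but not geometrically regular, and
has geometric generic embedding dimension $r$. Then:
\begin{enumerate}
\item We have $p\leq 3$ and $\pdeg(F)\geq r+1$.
\item For $p=2$, the curve $Y^{(p^2)}$ is isomorphic to some
$C^{(0)}_{r,F,\Lambda}$ or $C^{(1,1)}_{r,F,\Lambda}$.
\item For $p=3$, the curve $Y^{(p)}$ is isomorphic to some
$C^{(0)}_{r,F,\Lambda}$.
\end{enumerate}
\end{maintheorem}

This contains \cite{S22}, Theorem 2.3, which allows in addition $i=1,2$ for
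$p=2$ and $i=1$ for $p=3$. Assertion (ii) is stated there with ``isomorphic'',
and in the introduction of that paper with ``twisted form''. We prove the
stronger version. An independent argument gives the converse,
\cite{S22}, Theorem 2.4, where we lower the bound for $i=(1,1)$ from $r+2$ to
$r+1$:

\begin{maintheorem}
(see Thm.\ \ref{existence})
Suppose that $p=3$ and $i=0,1$, or that $p=2$ and $i=0,1,2,(1,1)$. For each $r$
such that the type $i$ is defined and $\pdeg(F)\geq r+1$, some
$C^{(i)}_{r,F,\Lambda}$ has a regular twisted form.
\end{maintheorem}

The classification is proved as follows. As in \cite{S22}, we adjoin to $F$ as
many $p$-th roots $t_1,\ldots,t_m$ as possible while keeping the curve integral,
and study the conductor $A$ on the normalization $X$ of this base-change. It is
cut out by the $(p-1)$-th power of the Jacobian determinant of the $t_j$, and it
has degree two. This gives $p\leq 3$. The main step is to exploit the freedom in
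choosing the $t_j$. If $r\geq 1$, we replace $t_1$ by $t_1+se$, with an
indeterminate $s$ and a suitable $p$-th root $e$. \emph{The conductor then passes
through the generic point of $X$}, where it can be read off from one derivative.
We obtain a standard model over the function field of $X$, and finish by
specializing.

This replaces the computation of complete local rings and Fitting ideals, the
complete intersection estimate, and the theory of ribbons in \cite{S22},
Sections 5 and 7--9. It also disposes of the case that $A$ is a separable
quadratic point, where splitting $A$ by a separable extension would only give a
twisted form. No result of \cite{S22} or \cite{S10} is used. The general facts
on which we rely are listed in Section \ref{Recollections}.

Several ingredients are due to others. From \cite{S22} we take the passage to an
integral base-change, the distinction of cases according to the shape of $A$,
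and the device of choosing a generator outside two subfields. The inequality
$\pdeg(F)>r$ was proved in much greater generality in \cite{S10}. The Jacobian
formula goes back to Tate \cite{Tate} in the case of one variable. Our proof of
it uses the diagonal, in the manner of Scheja and Storch \cite{SS}, and the
classical duality for Gorenstein conductors (compare \cite{FS}, Proposition A.2
and \cite{Wang}, Theorem 2.4). Patakfalvi and Waldron \cite{PW} established the
divisibility by $p-1$ in all dimensions, and the bound $p\leq 3$ already follows
from their work. Ji and Waldron \cite{JW} discovered that the divisor in
question belongs to a linear system that moves precisely in the geometrically
non-reduced case, and our pencil is modelled on their system. Chen, Wang and
Zhang \cite{CWZ} applied that theory to genus-one fibrations, so we claim no
novelty for Section \ref{Frames}. What we add is the use of the generic member
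of the pencil to determine the whole non-reduced curve, and the inductive
construction of examples. For the use of infinitesimal torsors in connection with
regular del Pezzo surfaces, see \cite{Tanaka}.

\medskip
Here is the plan of the paper. Section \ref{Recollections} contains the Jacobian
formula, and Section \ref{Statements} the precise statements. We compute the
conductor in Section \ref{Frames}, relate it to standard models in Section
\ref{Splitting}, and move it in Section \ref{Moving}. Section \ref{Coverings}
constructs examples and is needed only for the existence theorem. The proofs are
completed in Section \ref{Proofs}.

\section{Recollections and a Jacobian formula}
\label{Recollections}

All fields have characteristic $p>0$. A \emph{curve} is a proper scheme of pure
dimension one over a field, and a \emph{genus-one curve} is one with
$h^0(\O)=h^1(\O)=1$. Two schemes are \emph{twisted forms} of each other if they
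become isomorphic over some extension of the ground field. The \emph{$p$-degree}
$n=\pdeg(F)$ is given by $[F:F^p]=p^n$.

Besides Riemann--Roch, Serre duality and the formula
$\pi_*\omega_X=\uHom(\pi_*\O_X,\omega_Y)$ for a finite morphism of curves
$\pi:X\to Y$, we use the following standard facts.
\begin{itemize}
\item[(F1)] A regular curve $X$ with $H^0(X,\O_X)=E$ and $H^1(X,\O_X)=0$ is a
conic in $\PP^2_E$ (\cite{Kollar}, Lemma 10.6).
\item[(F2)] A curve $Y$ over $F$ is geometrically regular if $Y\otimes F^{1/p}$
is regular (\cite{EGA}, Chapter 0, 22.5.8). Regularity is preserved by separable
extensions of the ground field (\cite{EGA}, 6.7.4).
\item[(F3)] Schemes of finite type over a field descend to a finitely generated
subfield. For two schemes of finite type over a noetherian integral base, an
isomorphism between the generic fibers extends over a dense open set of the base
(\cite{EGA}, 8.8.2).
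\item[(F4)] If $\lambda_0,\ldots,\lambda_r\in F$ are $p$-independent over $F^p$,
they are algebraically independent over $\FF_p$, and $F$ is separable over
$\FF_p(\lambda_0,\ldots,\lambda_r)$ (\cite{Matsumura}, \S26).
\end{itemize}

Let $X$ be a curve, $A\subset X$ a finite closed subscheme, and
$\Lambda\subset\Gamma(\O_A)$ a subalgebra containing all $p$-th powers. Put
$B=\Spec\Lambda$. The \emph{pinching} of $X$ along $\Lambda$ is the push-out of
$X\leftarrow A\to B$, see \cite{Ferrand}. It has the same topological space as
$X$, and its local functions are those of $X$ whose restriction to $A$ lies in
$\O_B$. Its formation commutes with extensions of the ground field.

A \emph{$p$-basis} for a ring extension $O\subset\tilde O$ is a sequence
$x_1,\ldots,x_m\in\tilde O$ with $x_j^p\in O$ such that the \emph{truncated
monomials} $x^\nu$, $0\leq\nu_j\leq p-1$, form an $O$-basis. The \emph{top
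monomial} is $x^{\rm top}=(x_1\cdots x_m)^{p-1}$. If $\varphi:\tilde O\to O$
extracts its coefficient, then the pairing $\varphi(fg)$ is perfect, because the
monomials with complementary exponents form the dual basis. For a finite field
extension $K\subset M$ with $M^p\subset K$, every generating set contains a
$p$-basis, and the $p$-bases are the sequences whose differentials form a basis
of $\Omega^1_{M/K}$.

\begin{lemma}
\label{jacobian}
Let $O\subset\tilde O$ be a finite extension of discrete valuation rings with
$\tilde O^p\subset O$, and with fields of fractions $K\subset M$. Then it has a
$p$-basis $x_1,\ldots,x_m$. Suppose that $t_1,\ldots,t_m\in\tilde O$ is a
$p$-basis for $K\subset M$. Put $O'=O[t_1,\ldots,t_m]$ and
$J=\det(\partial t_i/\partial x_j)$, and let $\psi:M\to K$ extract the
coefficient of $t^{\rm top}$. Then the conductor
$\cond=\{f\in M\mid f\tilde O\subset O'\}$ satisfies
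$$
\cond=\{f\in M\mid \psi(f\tilde O)\subset O\}=J^{p-1}\tilde O,
$$
and $\length_O(\tilde O/\cond)=2\length_O(O'/\cond)$.
\end{lemma}

\begin{proof}
The ramification index is $1$ or $p$. Lift a $p$-basis of the residue field
extension, and append a uniformizer of $\tilde O$ if the index is $p$. The
truncated monomials form a basis of $\tilde O/\mathfrak m_O\tilde O$, hence of
the free $O$-module $\tilde O$. So $p$-bases exist.

Let $\varphi:M\to K$ extract the coefficient of $x^{\rm top}$. Then
$\varphi(f)=\psi(cf)$ for some $c\in M^\times$. Under the pairing $\psi(fg)$, the
$O$-lattice $O'$ is its own dual, and the dual of $\tilde O$ is $c\tilde O$.
Since $\tilde O$ is an $O'$-module, this shows
$$
f\tilde O\subset O'\iff \psi(f\tilde O)\subset O\iff f\in c\tilde O.
$$
Thus $\cond\subset O'$ is dual to $O'\subset\tilde O$, which gives the formula
for the lengths.

We are left with showing $c=J^{p-1}$. View $M\otimes_KM$ as an $M$-algebra via
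the left factor, and put $\xi_j=1\otimes x_j-x_j\otimes 1$ and
$\tau_i=1\otimes t_i-t_i\otimes 1$. This algebra is
$M[\xi_1,\ldots,\xi_m]/(\xi_1^p,\ldots,\xi_m^p)$. By Taylor's formula, $\tau_i$
equals $\sum_j(\partial t_i/\partial x_j)\xi_j$ up to terms of higher degree,
and these do not contribute to $\tau^{\rm top}$. The group $\GL_m(M)$ of linear
substitutions acts on the line $M\xi^{\rm top}$ through the character
$\det^{p-1}$. Indeed, this is clear for diagonal matrices, and elementary
matrices act trivially because they have order $p$. Therefore
$$
\tau^{\rm top}=J^{p-1}\xi^{\rm top}.
$$
This element is killed by the maximal ideal, which contains
$1\otimes c-c\otimes 1$. Consequently
$$
J^{p-1}=(1\otimes\varphi)(\tau^{\rm top})
=(1\otimes\psi)\big((1\otimes c)\tau^{\rm top}\big)
=c\cdot(1\otimes\psi)(\tau^{\rm top})=c,
$$
as desired.
\end{proof}

\section{Statement of the results}
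\label{Statements}

We recall the standard models from \cite{S22}, Section 2. Fix a field $F$ and an
integer $r\geq 0$. Put $R=F[W_1,\ldots,W_r]/(W_1^p,\ldots,W_r^p)$, write $w_j$
for the class of $W_j$, and let $u$ be the affine coordinate on $\PP^1_R$.
Consider a closed subscheme $A\subset\PP^1_R$ and an $F$-subalgebra
$\Lambda\subset\Gamma(\O_A)$ of one of the following types.

\smallskip
\emph{Type $i$, where $0\leq i\leq r$.} Here $A$ is given by $u^2=0$, so that
$\Gamma(\O_A)=R[\epsilon]$, and $\Lambda=L+H\epsilon$. The summand
$L\subset R[\epsilon]$ is an $F$-subalgebra with a $p$-basis of length $r-i$ and
$L\cap R\epsilon=0$. The summand $H\epsilon\subset R\epsilon$ is an $L$-submodule
whose quotient is free of rank one. In particular, type $0$ means that the
projection $\Lambda\to R[\epsilon]/(\epsilon)=R$ is bijective.

\smallskip
\emph{Type $(1,1)$, where $p=2$ and $r\geq 1$.} Here $A$ is the union of the
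sections $u=0$ and $u=\infty$, and
$\Lambda=\Lambda'\times\Lambda''\subset R\times R$. Both factors have $p$-bases
of length $r-1$ over $F$.

\smallskip
The pinching $C$ of $\PP^1_R$ along $\Lambda$ is called a \emph{standard model},
and written $C^{(i)}_{r,F,\Lambda}$, if moreover $\Lambda\cap R=F$. In all cases
$\dim_F\Lambda=p^r$, and we have the exact sequence
$$
0\to H^0(C,\O_C)\to R\oplus\Lambda\to\Gamma(\O_A)\to H^1(C,\O_C)\to 0.
$$
So \emph{the condition $\Lambda\cap R=F$ is equivalent to $h^0(\O_C)=1$}, and
makes $C$ a genus-one curve. An extension of the ground field turns a standard
model into one with the same $r$ and $i$.

For an $F$-scheme $Y$, let $Y^{(p^n)}$ denote the base-change along the $n$-fold
Frobenius map of $F$. If $Y$ is integral with function field $K$, its
\emph{geometric generic embedding dimension} is the embedding dimension of the
local Artin ring $K\otimes_FF^\perf$.

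\begin{theorem}
\label{classification}
Let $Y$ be a genus-one curve over $F$ that is regular but not geometrically
regular, with geometric generic embedding dimension $r$.
\begin{enumerate}
\item We have $p\leq 3$ and $\pdeg(F)\geq r+1$.
\item If $p=2$, then $Y^{(p^2)}$ is isomorphic to a standard model
$C^{(i)}_{r,F,\Lambda}$ with $i=0$ or $i=(1,1)$.
\item If $p=3$, then $Y^{(p)}$ is isomorphic to a standard model
$C^{(0)}_{r,F,\Lambda}$.
\end{enumerate}
\end{theorem}

Our convention $p>0$ is no restriction here, because regular curves in
characteristic zero are smooth.

\begin{theorem}
\label{existence}
Suppose $p=3$ and $i\in\{0,1\}$, or $p=2$ and $i\in\{0,1,2,(1,1)\}$. Let $r\geq i$,
respectively $r\geq 1$ if $i=(1,1)$. If $\pdeg(F)\geq r+1$, then some standard
model $C^{(i)}_{r,F,\Lambda}$ has a regular twisted form.
\end{theorem}

The two theorems are compatible because the type belongs to the presentation as
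a pinching, and is not an invariant of the curve. Proposition \ref{seeds} below
contains an example.

\section{Frames and their conductors}
\label{Frames}

Let $Y$ be a regular genus-one curve over $F$, with function field $K$. Then $F$
is algebraically closed in $K$. The sheaf $\omega_Y$ has degree zero and a
non-zero section, so it is trivial.

Fix a finite extension $F\subset E$ with $E^p\subset F$. Let $M=KE$ be the
compositum in $K^{1/p}$, and $\pi:X\to Y$ the normalization of $Y$ in $M$. Then
$X$ is a regular curve over $E$, and $\O_X^p\subset\O_Y$ because $Y$ is normal.
Define integers $m,r\geq 0$ by
$$
[M:K]=p^m\quad\text{and}\quad [E:F]=p^{m+r}.
$$
In Section \ref{Proofs} we shall see that for $E=F^{1/p}$, this $r$ is the one
in Theorem \ref{classification}.

A \emph{frame} is a $p$-basis $t_1,\ldots,t_m$ for $K\subset M$ consisting of
elements of $E$. Frames exist, and since $E\cap K=F$, every element of
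$E\smallsetminus F$ belongs to one. Given a frame, put
$$
F'=F(t_1,\ldots,t_m)\quad\text{and}\quad Y'=Y\otimes_FF'.
$$
Then $K\otimes_FF'=M$ and $[E:F']=p^r$. So $Y'$ is an integral genus-one curve
over $F'$, with normalization $X$. The conductor of $\O_{Y'}\subset\O_X$ defines
finite subschemes $A\subset X$ and $B\subset Y'$, and $Y'$ is the pinching of $X$
along $\Gamma(\O_B)\subset\Gamma(\O_A)$. For $a\in A$, we always write $b\in B$
for its image.

\begin{proposition}
\label{conductor}
We have $A=(p-1)D$, where the effective divisor $D$ is locally defined by the
Jacobian determinant of the frame with respect to any $p$-basis of $\O_X$ over
$\O_Y$. Moreover,
$$
\omega_X\simeq\O_X(-A)\quad\text{and}\quad\dim_F\O_{A,a}=2\dim_F\O_{B,b}
\quad\text{for all $a\in A$.}
$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{jacobian} at each closed point. The form $\psi:M\to K$ depends
only on the frame. So the pairing $\psi(fg)$ globally identifies $\pi_*\O_X(-A)$
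with the $\pi_*\O_X$-module $\uHom(\pi_*\O_X,\O_Y)\simeq\pi_*\omega_X$.
\end{proof}

\begin{proposition}
\label{conic}
Suppose that $Y$ is not geometrically regular, that $\pdeg(F)$ is finite, and
that $E=F^{1/p}$. Then $p\leq 3$ and $m\geq 1$, and $X$ is a smooth conic over
$E$. Furthermore $X\otimes_Ek\simeq\PP^1_k$, where $k=F^{1/3}$ for $p=3$ and
$k=F^{1/4}$ for $p=2$.
\end{proposition}

\begin{proof}
The $p$-th power of a global function on $X$ lies in $F$, so $H^0(X,\O_X)=E$.
Choose any frame. If $A$ were empty, then $Y'=X$, hence $F'=E$, and
$Y\otimes F^{1/p}$ would be regular. This contradicts (F2). So $A$ is non-empty,
and in particular $m\geq 1$. Now $\omega_X\simeq\O_X(-A)$ has no non-zero
sections, so $X$ is a conic by (F1). Taking degrees over $E$, we get
\begin{equation}
\label{degree}
(p-1)\deg(D)=\deg(A)=2.
\end{equation}
Thus $p\leq 3$. For $p=3$ the divisor $D$ is a rational point, and
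$X\simeq\PP^1_E$.

Let $p=2$, and suppose that $X$ is not smooth. It is geometrically irreducible,
because $E$ is algebraically closed in $M$. So it is geometrically a double line,
and its equation has no mixed terms. Being regular and nowhere smooth, $X$ has no
rational point. We may therefore write the equation as
$x^2=\alpha y^2+\beta z^2$, where $\alpha\notin E^2=F$. Choose a frame with
$t_1=\alpha$. Near the divisor $Z\subset X$ given by $z=0$, we have $y\neq 0$ and
$$
t_1=(x/y)^2+\beta(z/y)^2.
$$
So the first row of the Jacobian matrix is divisible by $(z/y)^2$. Then
$D\geq 2Z$ has degree at least four, contradicting \eqref{degree}. Hence $X$ is
smooth.

Finally, the polar form of the equation of $X$ is alternating in three
variables, so it vanishes on some plane in $E^3$. On this plane the equation has
no mixed term, and thus has a non-trivial zero over $E^{1/2}=k$.
\end{proof}

\section{Splitting the conductor}
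\label{Splitting}

We return to an arbitrary $E$ as in the previous section, and fix a frame.

\begin{proposition}
\label{split}
Suppose $X$ is a smooth conic over $E$, and let $a\in A$. Assume that $A$ is
reduced, or that $\kappa(b)=\kappa(a)$. Then $Y\otimes_F\kappa(a)$ is isomorphic
to a standard model $C^{(i)}_{r,\kappa(a),\Lambda}$, with $i=0$, or with $p=2$
and $i=(1,1)$.
\end{proposition}

\begin{proof}
Put $\kappa=\kappa(a)$ and $R=E\otimes_{F'}\kappa$. If $e_1,\ldots,e_r$ is a
$p$-basis for $F'\subset E$, the elements $e_j\otimes 1-1\otimes e_j$ identify
$R$ with $\kappa[W_1,\ldots,W_r]/(W_1^p,\ldots,W_r^p)$. Let the index $\kappa$
denote base-change along $F'\subset\kappa$. Then $Y\otimes_F\kappa=Y'_\kappa$ is
the pinching of the smooth conic $X_\kappa=X\otimes_ER$ along
$$
\Lambda=\Gamma(\O_B)_\kappa\subset\Gamma(\O_A)_\kappa.
$$
We first determine this inclusion. By Proposition \ref{conductor}, the
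$E$-algebra $\Gamma(\O_A)$ has degree two, and it can be reduced only if $p=2$.
There are three cases.

\emph{Suppose $\Gamma(\O_A)=E[\epsilon]$.} The map $\Gamma(\O_B)\to E$ is
surjective by assumption, hence bijective by Proposition \ref{conductor}. So
$\Lambda\subset R[\epsilon]$ has type $0$.

\emph{Suppose $\Gamma(\O_A)=\kappa(a)$ is an inseparable field extension of $E$.}
The subfields $E$ and $\Gamma(\O_B)$ both have index two and contain all squares.
Their intersection is $H^0(Y',\O_{Y'})=F'$. Choose $\zeta\in\kappa(a)$ outside
their union. Then $\zeta^2\in F'$, and
$$
\Gamma(\O_A)=E\otimes_{F'}F'(\zeta)=\Gamma(\O_B)\otimes_{F'}F'(\zeta).
$$
Since $F'(\zeta)_\kappa=\kappa[\epsilon]$, we obtain
$\Gamma(\O_A)_\kappa=R[\epsilon]=\Lambda[\epsilon]$. Again $\Lambda$ has type $0$.

\emph{Suppose $\Gamma(\O_A)$ is \'etale over $E$.} Write it as $E[\theta]$ with
$\theta^2+\theta\in E$. After replacing $\theta$ by $\theta^2$, we have
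$\theta\in\Gamma(\O_B)$ and $\theta^2+\theta\in F'$. For the \'etale quadratic
$F'$-algebra $S=F'[\theta]$ we then have
$$
S\subset\Gamma(\O_B)\subset\Gamma(\O_A)=E\otimes_{F'}S.
$$
Over each point of $\Spec S$ this is a tower of fields of total degree $2^r$,
whose upper step has degree two by Proposition \ref{conductor}. As all squares
lie in $S$, the ring $\Gamma(\O_B)$ has a $p$-basis of length $r-1$ over $S$. The
map $S\to\kappa$ shows $S_\kappa=\kappa\times\kappa$. So
$\Lambda\subset R\times R$ has type $(1,1)$.

In each case $A_\kappa$ contains a section of the smooth conic $X_\kappa$ over the
local ring $R$, whence $X_\kappa\simeq\PP^1_R$. In the last case we choose the
coordinate $u$ so that the two disjoint sections are $0$ and $\infty$. In the
other cases we put the section $\epsilon=0$ at $u=0$. Then $u$ restricts to a
multiple of $\epsilon$, by a unit because $A_\kappa$ is a closed subscheme. Thus
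$A_\kappa$ is given by $u^2=0$. The remaining condition $\Lambda\cap R=\kappa$
holds because $h^0(\O_Y)=1$.
\end{proof}

\section{Moving the conductor}
\label{Moving}

We now show that the assumption in Proposition \ref{split} holds for the generic
member of a suitable pencil of frames.

\begin{proposition}
\label{generic}
Suppose $X$ is a smooth conic over $E$, and $r\geq 1$. Then $Y\otimes_FM$ is
isomorphic to a standard model $C^{(i)}_{r,M,\Lambda}$, with $i=0$, or with $p=2$
and $i=(1,1)$.
\end{proposition}

\begin{proof}
Choose a frame $t_1,\ldots,t_m$. The $K$-derivations
$\partial_j=\partial/\partial t_j$ of $M$ commute, satisfy $\partial_j^p=0$, and
have common kernel $K$. If they all preserved $E$, their common kernel in $E$
would have $F$-dimension at least $p^{-m}[E:F]=p^r>1$. But this kernel is
$E\cap K=F$. So after renumbering there is some $e\in E$ with
$$
f=\partial_1e\notin E.
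$$
Then $f$ is transcendental over $E$. For $p=3$ we may also assume
$\partial_1f\neq 0$. Indeed, if $\partial_1f=0$ we replace $e$ by $e^2$, whose
first two derivatives are $2ef\notin E$ and $2f^2\neq 0$.

Let $s$ be an indeterminate. We apply the previous sections to the regular curve
$Y\otimes F(s)$ and the extension $F(s)\subset E(s)$. The normalization in $M(s)$
is the smooth conic $X\otimes_EE(s)$, and the numbers $m,r$ are unchanged. The
sequence
$$
t_1+se,\ t_2,\ \ldots,\ t_m
$$
has Jacobian determinant $1+sf\neq 0$ with respect to $t_1,\ldots,t_m$, so it is
a frame. Let $A=(p-1)D$ be its conductor.

The discrete valuation ring $M[s]_{(1+sf)}$ contains $E(s)$, since $f$ is
transcendental. So it is the local ring of a closed point $a\in X\otimes_EE(s)$,
with residue field $\kappa(a)=M$. The elements $t_1,\ldots,t_m$ form a $p$-basis
for $K[s]\subset M[s]$, hence for the extension of local rings at $a$. Thus $D$
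is defined at $a$ by the uniformizer $1+sf$, and contains $a$ with multiplicity
one.

If $p=2$, then $A=D$ has degree two and contains a point with multiplicity one,
so it is reduced. If $p=3$, consider $\kappa(b)\subset M$. It contains the field
$K(t_2,\ldots,t_m)$, which has index $p$ in $M$ and is killed by $\partial_1$. It
also contains the class $f$ of $-1/s$, which is not killed by $\partial_1$. Hence
$\kappa(b)=M$. In both cases Proposition \ref{split} applies to $a$, and gives
the assertion.
\end{proof}

To return from the function field to a field of constants, we specialize.

\begin{lemma}
\label{specialize}
Let $Z$ be a genus-one curve over an infinite field $k$, and $z$ an
indeterminate. If $Z\otimes k(z)$ is isomorphic to a standard model of type $0$
or $(1,1)$, then so is $Z$, with the same type and the same $r$.
\end{lemma}

\begin{proof}
For type $0$, the algebra $\Lambda$ has a $p$-basis of the form
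$w_j+\delta_j\epsilon$, $1\leq j\leq r$. For type $(1,1)$, choose $p$-bases for
the two factors. Let $U\subset\Spec k[z]$ be a dense open set over which these
elements are defined, and at whose points the truncated monomials stay linearly
independent. The monomials span a family of subalgebras of the given type,
with locally free quotient. Pinching along it gives a scheme $C$ of finite type
over $U$, whose formation commutes with passage to fibers because the quotient is
flat. By (F3) we have $C\simeq Z\times U$ after shrinking $U$. Now take the fiber
over a rational point of $U$. It is a standard model because $h^0(\O_Z)=1$.
\end{proof}

\section{Constructions via infinitesimal coverings}
\label{Coverings}

This section is independent of Sections \ref{Frames}--\ref{Moving}. Let
$F_r=\FF_p(\lambda_0,\ldots,\lambda_r)$ be the rational function field in $r+1$
variables. We call a triple $(p,r,i)$ \emph{realized} if there is a standard model
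$C=C^{(i)}_{r,\FF_p,\Lambda}$ such that $C\otimes F_r$ has a regular twisted form.

\begin{proposition}
\label{seeds}
The triples in the following table are realized, by the given subalgebras and
equations. Here $y$ has weight two in the two quartic equations, and all other
variables have weight one.
$$
\begin{array}{lllll}
\toprule
p & r & i & \Lambda & \text{regular twisted form}\\
\midrule
2,3 & 0 & 0 & \FF_p & y^2z=x^3+\lambda_0z^3\\
3 & 1 & 1 & \FF_p+\langle 1,w_1\rangle\epsilon & y^3=\lambda_0x^3+\lambda_1z^3\\
2 & 1 & 1 & \FF_p+\FF_p\epsilon & y^2=\lambda_0x^4+\lambda_1z^4\\
2 & 1 & (1,1) & \FF_p\times\FF_p & y^2=\lambda_0x^4+\lambda_1z^4\\
2 & 2 & 2 & \FF_p+\langle 1,w_1,w_2\rangle\epsilon
 & y_j^2=\lambda_{j-1}x^2+\lambda_jz^2\quad(j=1,2)\\
\bottomrule
\end{array}
$$
\end{proposition}

\begin{proof}
The first curve consists of the chart $z=1$ and a smooth point. The others are
covered by the charts $z=1$ and $x=1$. On each of these charts the equations can
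be solved successively for some of the $\lambda_j$. So the coordinate rings are
localizations of polynomial rings over $\FF_p$, hence regular.

Over an algebraic closure, the terms involving the $\lambda_j$ are $p$-th powers,
and a change of variables removes them. The first curve becomes the cuspidal
cubic, which is the standard model with $r=0$. The others become $y^p=0$,
respectively $y_1^2=y_2^2=0$. Put $u=x/z$, and substitute
$$
y=w_1x,\qquad y=w_1x^2,\qquad y=w_1xz,\qquad y_j=w_jx
$$
in the respective rows. This identifies the coordinate ring of the chart $z=1$
with
$$
\FF_p[u,w_1u],\quad\FF_p[u,w_1u^2],\quad\FF_p[u,w_1u],\quad\FF_p[u,w_1u,w_2u]
$$
inside $R[u]$. The chart $x=1$ gets the ring $R[u^{-1}]$, except for type $(1,1)$,
where it gets $\FF_p[u^{-1},w_1u^{-1}]$. These are the charts of the pinching along
$\Lambda$, and visibly $\Lambda\cap R=\FF_p$.
\end{proof}

To increase $r$ we use $\alpha_p$-torsors. Let $Z$ be a genus-one curve such that
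Frobenius vanishes on $H^1(Z,\O_Z)$. Represent a non-zero class by a cocycle
$(g_{\alpha\beta})$ on an affine open covering $(U_\alpha)$, and write
$g_{\alpha\beta}^p=f_\alpha-f_\beta$. Glue the schemes $U_\alpha\times\Aff^1$, with
fiber coordinates $T_\alpha$, by the rule $T_\alpha-T_\beta=g_{\alpha\beta}$. This
gives an $\Aff^1$-bundle $V\to Z$, and the functions $T_\alpha^p-f_\alpha$ glue to
a morphism $V\to\Aff^1$. For $c$ in some extension of the ground field, let $Z_c$
be the fiber over $c$. It has the local equations $T_\alpha^p=f_\alpha+c$.

\begin{lemma}
\label{covering}
We have $h^0(\O_{Z_c})=1$. Over an algebraically closed field, the isomorphism
class of $Z_c$ depends neither on $c$ nor on the choices made. If $Z$ is regular
and $\lambda$ is an indeterminate, then $Z_\lambda$ is regular.
\end{lemma}

\begin{proof}
A non-zero global function on $Z_c$ is given by polynomials in the $T_\alpha$, of
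maximal degree $d<p$, say. The coefficients of $T_\alpha^d$ glue to a non-zero
constant $\gamma$. If $d\geq 1$, the coefficients of $T_\alpha^{d-1}$ exhibit
$(d\gamma g_{\alpha\beta})$ as a coboundary, which is absurd. This proves the first
assertion.

The cocycle is unique up to refinement, coboundaries and non-zero scalars. The
latter two amount to translating and rescaling the $T_\alpha$. Given the cocycle,
the $f_\alpha+c$ are unique up to a common constant, which is absorbed by
translating the $T_\alpha$ by its $p$-th root. This proves the second assertion.
Finally, if $Z$ is regular then so are $V$ and the generic fiber of $V\to\Aff^1$.
\end{proof}

\begin{proposition}
\label{step}
If $(p,r,i)$ is realized, then so is $(p,r+1,i)$.
\end{proposition}

\begin{proof}
Let $C$ be the standard model over $\FF_p$, and $Y$ the regular twisted form over
$F_r$. Cover $C$ by the charts $U_0=\{u\neq\infty\}$ and $U_\infty=\{u\neq 0\}$.
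Their intersection has coordinate ring $R[u^{\pm1}]$. Represent a non-zero class
in $H^1(C,\O_C)$ by $g=h_0-h_\infty$, with $h_0\in R[u]$ and
$h_\infty\in R[u^{-1}]$. The elements $f_0=h_0^p\in\FF_p[u^p]$ and
$f_\infty=h_\infty^p\in\FF_p[u^{-p}]$ are functions on the respective charts of
$C$. So Frobenius vanishes on $H^1(C,\O_C)$, and then also on $H^1(Y,\O_Y)$. Let
$C_0$ be the fiber over $c=0$ for these choices. By Lemma \ref{covering}, the curve
$Y_{\lambda_{r+1}}$ is a regular twisted form of $C_0\otimes F_{r+1}$.

It remains to see that $C_0$ is a standard model. Put $R_1=R[W]/(W^p)$. The
substitutions $T_0=W+h_0$ and $T_\infty=W+h_\infty$ respect the gluing. The first
identifies the coordinate ring of $C_0$ over $U_0$ with the subring
$$
\bigoplus_{j<p}\Gamma(U_0,\O_C)\,T_0^j\ \subset\
\bigoplus_{j<p}R[u]\,T_0^j=R_1[u],
$$
and likewise over $U_\infty$. So $C_0$ is the pinching of $\PP^1_{R_1}$ along
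$$
\Lambda_1=\bigoplus_{j<p}\Lambda\theta^j\ \subset\
\bigoplus_{j<p}\Gamma(\O_A)\theta^j=\Gamma(\O_A)\otimes_RR_1.
$$
Here $\theta$ is the restriction of $T_0$, or for type $(1,1)$ the pair
$(\theta',\theta'')$ of restrictions of $T_0$ and $T_\infty$. The $p$-th power of
each of these restrictions lies in $\FF_p$.

For type $(1,1)$ we get $\Lambda_1=\Lambda'[\theta']\times\Lambda''[\theta'']$, and
the factors have $p$-bases of length $r$. Otherwise
$\Lambda_1=L_1+H_1\epsilon$, where $L_1=L[\theta]$ has a $p$-basis of length
$r+1-i$, and $H_1\epsilon=\bigoplus H\epsilon\theta^j$. Comparing coefficients of
the $\theta^j$ shows that $L_1\cap R_1\epsilon=0$, and that
$R_1\epsilon/H_1\epsilon=(R\epsilon/H\epsilon)\otimes_LL_1$ is free of rank one.
Since $h^0(\O_{C_0})=1$, the curve $C_0$ is a standard model with invariants $r+1$
and $i$.
\end{proof}

\section{Proofs of the theorems}
\label{Proofs}

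\begin{proof}[Proof of Theorem \ref{classification}]
Suppose first that $\pdeg(F)$ is finite. Take $E=F^{1/p}$, and let $X,M,m,r$ be as
in Section \ref{Frames}. By Proposition \ref{conic} we have $p\leq 3$ and
$\pdeg(F)=m+r\geq r+1$, and $X$ is a smooth conic. Let $k$ be the field from that
proposition. We claim that $Y\otimes k$ is a standard model
$C^{(i)}_{r,k,\Lambda}$, with $i=0$, or with $p=2$ and $i=(1,1)$.

Suppose $r\geq 1$. Since $X\otimes_Ek\simeq\PP^1_k$, the field $M$ embeds over $E$
into a rational function field $k(z)$. By Proposition \ref{generic}, the curve
$Y\otimes k(z)$ is a standard model of the required kind. The field $k$ is infinite
because $F$ is imperfect, so the claim follows from Lemma \ref{specialize}.

Suppose $r=0$, and choose any frame. Then $F'=E$, and $\Gamma(\O_B)=E$ by
Proposition \ref{conductor}. So $A$ has a single point $a$, and
$\kappa(a)^p\subset\kappa(b)=E$. Either $A$ is non-reduced and
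$\kappa(a)=E=\kappa(b)$, or $A$ is reduced and $p=2$. In both cases
$\kappa(a)\subset k$, and the claim follows from Proposition \ref{split}.

Write $k=F^{1/p^n}$. The isomorphism $k\to F$, $x\mapsto x^{p^n}$ carries
$Y\otimes k$ to $Y^{(p^n)}$, which therefore is a standard model
$C^{(i)}_{r,F,\Lambda}$. It follows that the generic local ring of
$Y\otimes F^\perf$ is $F^\perf(u)[W_1,\ldots,W_r]/(W_1^p,\ldots,W_r^p)$. So $r$ is
the geometric generic embedding dimension, and the theorem holds if $\pdeg(F)$ is
finite.

If $\pdeg(F)$ is infinite, the inequality $\pdeg(F)\geq r+1$ is trivial. By (F3),
the curve $Y$ descends to a finitely generated subfield, which has finite
$p$-degree. The descended curve has genus one, is regular by faithful flatness,
and is not geometrically regular. So the previous case applies to it, and
base-change to $F$ shows that $Y^{(p^n)}$ is a standard model of the required
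type. Its index $r$ is identified as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
By Propositions \ref{seeds} and \ref{step}, the triple $(p,r,i)$ is realized, say
by a standard model $C$ over $\FF_p$ and a regular curve $Y$ over $F_r$. By (F4),
a choice of $r+1$ elements of $F$ that are $p$-independent makes $F$ a separable
extension of $F_r$. By (F2), the curve $Y\otimes_{F_r}F$ is regular, and it is a
twisted form of the standard model $C\otimes F$.
\end{proof}

\end{document}
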